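\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dp}{\mathcal{D}'}
\newcommand{\Lz}{\mathcal{L}_0'(SM)}
\newcommand{\Apol}{\mathcal{A}_{\mathrm{pol}}(Z)}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}

\title[The twistor correspondence for invariant distributions]
{An elementary proof of the twistor correspondence for invariant distributions}
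\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohr, Lefeuvre and Paternain proved by microlocal methods that, on a closed
oriented Riemannian surface, the fibrewise holomorphic distributions invariant
under the geodesic flow are exactly the boundary values of the holomorphic
functions of polynomial growth on transport twistor space, and hence form a
unital algebra. We give a short proof that uses only isothermal coordinates,
the Fourier transform in the plane and Cauchy's inequalities. It rests on the
fact that the symbols of $\partial$ and $\bar\partial$ have the same modulus.
The proof also yields explicit bounds for the trace map, its inverse and the
product.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented Riemannian surface $(M,g)$ and write $X$ for the
generator of the geodesic flow on the unit tangent bundle $SM$. Our subject is
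the equation
\begin{equation}\label{eq:transport}
Xu=0,\qquad u\in\Dp(SM).
\end{equation}
Expand $u=\sum_{k\in\Z}u_k$ in Fourier series along the circles $S_xM$. The
splitting $X=\eta_++\eta_-$ of Guillemin and Kazhdan \cite{GK80}, recalled in
\S\ref{sec:unit}, turns \eqref{eq:transport} into the recurrence
\begin{equation}\label{eq:recurrence}
\eta_-u_k+\eta_+u_{k-2}=0,\qquad k\in\Z.
\end{equation}
One calls $u$ \emph{fibrewise holomorphic} when its modes of negative degree
vanish, and we put
\[
\Lz=\{u\in\Dp(SM): Xu=0,\ u_k=0\text{ for all }k<0\}.
\]

Elements of this space have to be multiplied in the solution of the tensor
tomography problem on Anosov surfaces. Paternain, Salo and Uhlmann
\cite[Theorem~9.1]{PSU14} did this under an a priori $L^2$ bound on the modes,
and Guillarmou \cite{Gui17} did it by locating wavefront sets. Bohr, Lefeuvre
and Paternain \cite{BLP} then found that the product exists on every closed
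surface, and identified the resulting algebra with an algebra of holomorphic
functions. The purpose of this note is to prove their theorem by elementary
means.

\subsection{The correspondence}
The \emph{transport twistor space} of \cite{BP23} is the disk bundle
$Z=\{(x,v)\in TM:|v|_g\le1\}$. Its interior $Z^\circ$ carries a complex
structure, whose Cauchy--Riemann equations are written out in
\S\ref{sec:twistor}. For $f\colon Z^\circ\to\C$, $u\in\Dp(SM)$ and
$p,N\in\N=\{0,1,\dots\}$, set
\[
\|f\|_{(p)}=\sup_{(x,v)\in Z^\circ}(1-|v|_g)^p\,|f(x,v)|,\qquad
\|u\|_{-N}=\sup_{\|\varphi\|_{C^N}\le1}|\langle u,\varphi\rangle|,
\]
where $\varphi$ ranges over $C^\infty(SM)$. Since $SM$ is compact, each $u$
has $\|u\|_{-N}<\infty$ for some $N$. Let $\Apol$ be the algebra of
holomorphic functions $f$ on $Z^\circ$ with $\|f\|_{(p)}<\infty$ for some $p$.
For $0<r<1$, define $f^r\in C^\infty(SM)$ by $f^r(x,v)=f(x,rv)$.

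\begin{theorem}[{\cite[Theorem 1.1]{BLP}}]\label{thm:main}
For each $f\in\Apol$ the trace $f|_{SM}=\lim_{r\to1^-}f^r$ exists in
$\Dp(SM)$, and
\[
\Apol\longrightarrow\Lz,\qquad f\mapsto f|_{SM},
\]
is a linear isomorphism. It carries the pointwise product to the product
\begin{equation}\label{eq:product}
(u\tilde u)_k=\sum_{j=0}^ku_j\tilde u_{k-j},
\end{equation}
so that $\Lz$ is a unital algebra.
\end{theorem}

Our proof gives in addition the estimates
\begin{equation}\label{eq:bounds}
\big\|f|_{SM}\big\|_{-p-2}\le C_p\|f\|_{(p)},\qquad
\|f\|_{(3N+7)}\le C_N\big\|f|_{SM}\big\|_{-N}.
\end{equation}
We also check, in Proposition~\ref{prop:product}, that the product
\eqref{eq:product} is continuous and agrees with the classical product of
distributions used in \cite{BLP}.

\subsection{Growth of the Fourier modes}
The holomorphic extension of $u$ has to be $f(x,\omega v)=\sum_k
u_k(x,v)\omega^k$. The difficulty in Theorem~\ref{thm:main} is therefore to
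bound $u_k$ polynomially in $k$ in the \emph{uniform} norm, when $u$ is only
known to be a distribution. We prove the following, where $\jb k=1+|k|$.

\begin{theorem}\label{thm:growth}
Let $u\in\Lz$ and $\|u\|_{-N}<\infty$. Then every $u_k$ is smooth, and for
each $m\in\N$,
\[
\|u_k\|_{C^m(SM)}\le C\,\|u\|_{-N}\,\jb k^{3N+2m+6},\qquad k\ge0,
\]
with $C$ independent of $u$ and $k$.
\end{theorem}

In \cite[\S4]{BLP}, bounds of this type with unspecified exponents are deduced
from a description of $\WF(u)$. That description uses the wavefront set of the
Szeg\H{o} kernel, the twist property of the geodesic flow and propagation of
singularities. The push-forward theorem for wavefront sets and the closed graph
theorem then convert it into bounds on the modes. For Anosov surfaces, a
shorter microlocal argument for the wavefront set is given in \cite{GLP}.

None of these tools is needed here. In an isothermal chart, after a cutoff,
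\eqref{eq:recurrence} reads $\bar\partial b_k+\partial b_{k-2}=c_k$, where
$c_k$ contains no derivatives of the modes. The symbols of $\partial$ and
$\bar\partial$ both have modulus $|\xi|/2$, so
\[
|\xi|\,|\widehat{b_k}(\xi)|\le|\xi|\,|\widehat{b_{k-2}}(\xi)|
+2\,|\widehat{c_k}(\xi)|.
\]
As the negative modes vanish, this inequality can be summed over $k$. The sum
gains one derivative at the cost of a factor $k^2$, and repeating the step
proves Theorem~\ref{thm:growth}.

Comparing $\eta_+$ with $\eta_-$ along the recurrence is an idea of Guillemin
and Kazhdan \cite{GK80}, developed through the Beurling transform in
\cite{PSU15}. In the plane, the system for $(b_k)$ belongs to Bukhgeim's theory
of $A$-analytic functions \cite{Buk95}, and Fujiwara, Sadiq and Tamasan
\cite[\S4]{FST20} obtained gradient estimates for it by summing an energy
identity. For invariant $L^2$ functions in nonpositive curvature, Lefeuvre
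\cite[\S4.2]{Lef26} controls Sobolev norms of successive modes, and Rodriguez
Hertz, Rodriguez Hertz and Wu \cite{RRW26} sum error terms along the
recurrence. Han \cite{Han26} uses holomorphic extension to $Z^\circ$ to study
invariant measures, and obtains bounded functions there from positivity. What
we add is to run the comparison at each frequency $\xi$ separately and for all
cutoffs at once. In this form it requires no initial regularity and can be
iterated.

The passage from Theorem~\ref{thm:growth} to Theorem~\ref{thm:main} is the
classical power series argument, as in \cite[\S4.3]{BLP}, and we include it in
full. We do not reprove the results of \cite{BLP} on $\WF(u)$, which have other
applications there.

\subsection{Organisation of the note}
Sections \ref{sec:unit} and \ref{sec:twistor} fix notation and record two
routine lemmas on Fourier and Taylor series. Both theorems are proved in
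\S\ref{sec:proof}, with the main step in \S\ref{ssec:growth}.

\section{Analysis on the unit tangent bundle}\label{sec:unit}

\subsection{Fourier modes}
The metric and the orientation make each $T_xM$ a complex line. Let $V$
generate the rotations $(x,v)\mapsto(x,e^{it}v)$ of $SM$. We say that $u$ has
\emph{degree} $k$ if $Vu=iku$. Functions are regarded as distributions through
the bilinear pairing given by the Liouville measure. The modes of
$\varphi\in C^\infty(SM)$ and $u\in\Dp(SM)$ are defined by
\[
\varphi_k(x,v)=\frac1{2\pi}\int_0^{2\pi}\varphi(x,e^{it}v)e^{-ikt}\,dt,
\qquad \langle u_k,\varphi\rangle=\langle u,\varphi_{-k}\rangle.
\]
From $(ik)^q\varphi_k=(V^q\varphi)_k$ we get
\begin{equation}\label{eq:decay}
\|\varphi_k\|_{C^m}\le C_{m,q}\jb k^{-q}\|\varphi\|_{C^{m+q}}.
\end{equation}
Thus $\varphi=\sum\varphi_k$ in $C^\infty(SM)$ and $u=\sum u_k$ in $\Dp(SM)$.

\begin{lemma}\label{lem:sum}
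For $k\ge0$, let $u_k\in C^\infty(SM)$ have degree $k$ and satisfy
$\|u_k\|_\infty\le A\jb k^p$, where $p\in\N$. Then $\sum_{k\ge0}u_k$ converges
to a distribution $u$ with modes $u_k$, and $\|u\|_{-p-2}\le C_pA$. If such
sequences depend on a parameter, with $A$ and $p$ fixed, and each term
converges uniformly, then their sums converge in $\Dp(SM)$ to the sum of the
limits.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, $|\langle u_k,\varphi\rangle|=|\langle
u_k,\varphi_{-k}\rangle|\le C_pA\jb k^{-2}\|\varphi\|_{C^{p+2}}$. Sum over $k$,
and use dominated convergence for the last assertion.
\end{proof}

\subsection{Isothermal coordinates}
Cover $M$ by oriented charts $U\subset\R^2$ in which
$g=e^{2\lambda}(dx_1^2+dx_2^2)$, and write unit vectors as
$e^{-\lambda}(\cos\theta,\sin\theta)$. Then the Liouville measure is
$e^{2\lambda}dx\,d\theta$, we have $V=\partial_\theta$, and the geodesic
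equation gives (see \cite[Chapter~3]{PSU23})
\[
X=e^{-\lambda}\big(\cos\theta\,\partial_1+\sin\theta\,\partial_2
+(\cos\theta\,\partial_2\lambda-\sin\theta\,\partial_1\lambda)\,
\partial_\theta\big).
\]
With $\partial=\frac12(\partial_1-i\partial_2)$ and
$\bar\partial=\frac12(\partial_1+i\partial_2)$, the operators
$\eta_\pm=\frac12(X\mp i[V,X])$ become
\[
\eta_+=e^{-\lambda+i\theta}\big(\partial+i(\partial\lambda)\partial_\theta\big),
\qquad
\eta_-=e^{-\lambda-i\theta}\big(\bar\partial-i(\bar\partial\lambda)
\partial_\theta\big).
\]
They shift the degree by $\pm1$ and add up to $X$, which shows that
\eqref{eq:transport} and \eqref{eq:recurrence} are equivalent. Over $U$ we have
$u_k=a_k(x)e^{ik\theta}$, where $a_k\in\Dp(U)$ is given by
\begin{equation}\label{eq:ak}
\langle a_k,\psi\rangle=\frac1{2\pi}\big\langle
u,e^{-2\lambda}\psi\,e^{-ik\theta}\big\rangle,\qquad\psi\in C_c^\infty(U).
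\end{equation}
In these terms \eqref{eq:recurrence} reads
\begin{equation}\label{eq:local}
\bar\partial a_k+\partial a_{k-2}
=-k(\bar\partial\lambda)\,a_k+(k-2)(\partial\lambda)\,a_{k-2}.
\end{equation}

\section{Holomorphic functions on twistor space}\label{sec:twistor}

Let $\D^\circ\subset\C$ be the open unit disk. To $f\in C^\infty(Z^\circ)$ we
associate the function $h(x,v,\omega)=f(x,\omega v)$ on $SM\times\D^\circ$. By
the definition of the complex structure (\cite[\S4]{BP23},
\cite[\S3.1]{BLP}), $f$ is holomorphic precisely when
\begin{equation}\label{eq:CR}
\partial_{\bar\omega}h=0,\qquad(\omega^2\eta_++\eta_-)h=0.
\end{equation}
We need nothing else about $Z$.

\begin{lemma}\label{lem:taylor}
Let $f\in C^\infty(Z^\circ)$ satisfy $\partial_{\bar\omega}h=0$. Write
$h=\sum_{k\ge0}u_k(x,v)\omega^k$ for the Taylor series in $\omega$, and put
$u_k=0$ for $k<0$. Then $u_k$ is smooth of degree $k$, and
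\begin{equation}\label{eq:cauchy}
\|u_k\|_\infty\le r^{-k}\|f^r\|_\infty,\qquad0<r<1.
\end{equation}
Moreover, $f$ is holomorphic if and only if \eqref{eq:recurrence} holds.
\end{lemma}

\begin{proof}
Since $f^r(x,e^{it}v)=h(x,v,re^{it})$, Cauchy's formula says that
$r^ku_k=(f^r)_k$. This gives the first assertion and \eqref{eq:cauchy}. The
operators $\eta_\pm$ commute with $\partial_\omega$ and
$\partial_{\bar\omega}$. Hence $(\omega^2\eta_++\eta_-)h$ is holomorphic in
$\omega$, with $k$th Taylor coefficient $\eta_+u_{k-2}+\eta_-u_k$.
\end{proof}

\section{Invariant distributions and their holomorphic extensions}
\label{sec:proof}

\subsection{The growth estimate}\label{ssec:growth}
We write $\jb\xi=1+|\xi|$ for $\xi\in\R^2$. The Fourier transform of a
compactly supported distribution $b$ on $\R^2$ is the continuous function
$\widehat b(\xi)=\langle b,e^{-ix\cdot\xi}\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
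We may assume $\|u\|_{-N}=1$. Work in an isothermal chart $U$, with $a_k$ as in
\eqref{eq:ak}. We show by induction on $n\in\N$ that \emph{for every}
$\chi\in C_c^\infty(U)$ there is a constant $C$, independent of $u$, such that
\begin{equation}\label{eq:induction}
|\widehat{\chi a_k}(\xi)|\le C\jb k^{N+2n}\jb\xi^{N-n},
\qquad k\ge0,\ \xi\in\R^2.
\end{equation}
For $n=0$ this follows from \eqref{eq:ak}, because the test function
$e^{-2\lambda}\chi\,e^{-ix\cdot\xi-ik\theta}$ has $C^N$ norm at most
$C\jb k^N\jb\xi^N$.

Assume the claim for $n$, fix $\chi$, and put $b_k=\chi a_k$. By
\eqref{eq:local}, $\bar\partial b_k+\partial b_{k-2}=c_k$, where
\[
c_k=(\bar\partial\chi)a_k+(\partial\chi)a_{k-2}
-k(\chi\bar\partial\lambda)a_k+(k-2)(\chi\partial\lambda)a_{k-2}.
\]
The four functions $\bar\partial\chi$, $\partial\chi$,
$\chi\bar\partial\lambda$ and $\chi\partial\lambda$ lie in $C_c^\infty(U)$, so
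the induction hypothesis applies to each of them and gives
\[
|\widehat{c_k}(\xi)|\le C\jb k^{N+2n+1}\jb\xi^{N-n}.
\]
On the Fourier side, $\bar\partial$ and $\partial$ act as multiplication by
$\frac i2(\xi_1+i\xi_2)$ and $\frac i2(\xi_1-i\xi_2)$. Both have modulus
$|\xi|/2$, whence
\[
|\xi|\,|\widehat{b_k}(\xi)|\le|\xi|\,|\widehat{b_{k-2}}(\xi)|
+2\,|\widehat{c_k}(\xi)|.
\]
Iterating this down to $b_{-1}=b_{-2}=0$, we find
\begin{equation}\label{eq:telescope}
|\xi|\,|\widehat{b_k}(\xi)|\le2\sum_{j=0}^k|\widehat{c_j}(\xi)|
\le C\jb k^{N+2n+2}\jb\xi^{N-n}.
\end{equation}
Adding \eqref{eq:induction} to \eqref{eq:telescope} and dividing by $\jb\xi$
gives the claim for $n+1$.

Now take $n=N+l+3$ with $l\in\N$. As $\jb\xi^{-3}$ is integrable on $\R^2$,
Fourier inversion shows that $\chi a_k\in C^l$ and
\[
\|\chi a_k\|_{C^l}\le C\jb k^{3N+2l+6}.
\]
Each $\theta$-derivative of $\chi u_k=\chi a_ke^{ik\theta}$ contributes only a
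factor $k$. A finite partition of unity on $M$ completes the proof.
\end{proof}

\begin{remark}
The proof is local on $M$, and fibrewise holomorphicity serves only to make the
sum in \eqref{eq:telescope} finite. The argument therefore applies whenever the
Fourier support of $u$ is bounded below. Some such hypothesis is necessary: on
the flat torus $\R^2/\Z^2$ the measure $\delta(x_2)\delta(\theta)$ is
invariant, and none of its modes is smooth.
\end{remark}

\subsection{The trace isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:bounds}]
\emph{Step 1. The trace exists and is injective.} Let $f\in\Apol$ with
$\|f\|_{(p)}<\infty$, and let $u_k$ be its Taylor coefficients. Choosing
$r=\frac{k+1}{k+2}$ in \eqref{eq:cauchy} gives
\[
\|u_k\|_\infty\le e\,(k+2)^p\|f\|_{(p)}.
\]
By Lemma~\ref{lem:sum}, $u=\sum_{k\ge0}u_k$ is a distribution with
$\|u\|_{-p-2}\le C_p\|f\|_{(p)}$, and $f^r=\sum r^ku_k\to u$ as $r\to1^-$. By
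Lemma~\ref{lem:taylor} the recurrence \eqref{eq:recurrence} holds, so
$u\in\Lz$. The modes of $u$ are the Taylor coefficients of $f$, so $u$
determines $f$.

\smallskip
\emph{Step 2. The trace is surjective.} Let $u\in\Lz$ with
$\|u\|_{-N}<\infty$. By Theorem~\ref{thm:growth}, the series
\[
h(x,v,\omega)=\sum_{k\ge0}u_k(x,v)\,\omega^k
\]
converges with all its derivatives, locally uniformly on $SM\times\D^\circ$.
Since $u_k$ has degree $k$, we have $h(x,e^{it}v,\omega)=h(x,v,e^{it}\omega)$.
Hence $h(x,v,\omega)=f(x,\omega v)$ for a function $f$ on $Z^\circ$. This
function is smooth, as one sees by letting $v$ be a local unit vector field,
and it is holomorphic by Lemma~\ref{lem:taylor}. With $q=3N+6$, the inequality
$(k+1)^q\le q!\binom{k+q}{q}$ gives
\[
\|f^r\|_\infty\le C\|u\|_{-N}\sum_{k\ge0}(k+1)^qr^k
\le C\,q!\,\|u\|_{-N}\,(1-r)^{-q-1}.
\]
Thus $\|f\|_{(3N+7)}\le C_N\|u\|_{-N}$, and $f|_{SM}=u$ by Step~1.

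\smallskip
\emph{Step 3. Products.} The space $\Apol$ contains $1$ and is closed under
multiplication, by the Leibniz rule in \eqref{eq:CR} and the bound
$\|f\tilde f\|_{(p+q)}\le\|f\|_{(p)}\|\tilde f\|_{(q)}$. The Taylor
coefficients of $f\tilde f$ are $\sum_{j=0}^ku_j\tilde u_{k-j}$. By Step~1
these are the modes of its trace, which is \eqref{eq:product}.
\end{proof}

\subsection{Properties of the product}
The theorem is now proved. It remains to show that \eqref{eq:product} is
continuous and is the usual product, in the sense of being the limit of
products of mollifications. Let $\rho\in C_c^\infty(\R^3)$ be nonnegative with
integral $1$. For small $\eps>0$ we regard
$\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$ as a function on the group
$\R^2\times\R/2\pi\Z$.

\begin{proposition}\label{prop:product}
Let $u,\tilde u\in\Lz$.
\begin{enumerate}
\item[(i)] We have $\|u\tilde u\|_{-6N-16}\le C_N\|u\|_{-N}\|\tilde u\|_{-N}$.
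In particular, multiplication on $\Lz$ is jointly sequentially continuous for
the topology of $\Dp(SM)$.
\item[(ii)] If $U$ is an isothermal chart and $\chi\in C_c^\infty(U)$, then
\[
\big((\chi u)*\rho_\eps\big)\big((\chi\tilde u)*\rho_\eps\big)
\longrightarrow\chi^2\,u\tilde u\quad\text{in }\Dp(SM)\text{ as }\eps\to0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f,\tilde f\in\Apol$ have traces $u,\tilde u$. By \eqref{eq:bounds},
\[
\|u\tilde u\|_{-6N-16}\le C\|f\tilde f\|_{(6N+14)}
\le C\|f\|_{(3N+7)}\|\tilde f\|_{(3N+7)}\le C\|u\|_{-N}\|\tilde u\|_{-N}.
\]
A convergent sequence in $\Dp(SM)$ is bounded in some $\|\cdot\|_{-N}$ by the
uniform boundedness principle. It then converges in $\|\cdot\|_{-N-1}$ by the
Arzel\`a--Ascoli theorem, and continuity follows from the estimate.

(ii) The smooth function $(\chi u)*\rho_\eps$ has modes
$a_k^\eps(x)e^{ik\theta}$, where
\[
a_k^\eps(x)=\int(\chi a_k)(x-y)\,e^{-ikt}\rho_\eps(y,t)\,dy\,dt.
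\]
So $a_k^\eps=0$ for $k<0$, $\|a_k^\eps\|_\infty\le\|\chi a_k\|_\infty$, and
$a_k^\eps\to\chi a_k$ uniformly. The same holds for $\tilde u$. The modes of
the product are therefore
$e^{ik\theta}\sum_{j=0}^ka_j^\eps\tilde a_{k-j}^\eps$. By
Theorem~\ref{thm:growth} they are polynomially bounded in $k$, uniformly in
$\eps$, and each converges uniformly to $\chi^2(u\tilde u)_k$. Apply
Lemma~\ref{lem:sum}.
\end{proof}

\begin{remark}
In \cite{BLP} the product is defined by H\"ormander's criterion, which applies
when no covector $\zeta\in\WF(u)$ has $-\zeta\in\WF(\tilde u)$. Whenever that
product is defined, it is locally the limit of the products of the
mollifications \cite[Theorem~8.2.10 and the proof of Theorem~8.2.3]{Hor90}. By
(ii), it coincides with \eqref{eq:product}. Thus the algebra obtained here is
the one in \cite{BLP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP}
J.~Bohr, T.~Lefeuvre and G.~P.~Paternain,
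\emph{Invariant distributions and the transport twistor space of closed
surfaces}, J. Lond. Math. Soc. (2024); arXiv:2301.07391.

\bibitem{BP23}
J.~Bohr and G.~P.~Paternain,
\emph{The transport Oka--Grauert principle for simple surfaces},
J. \'Ec. polytech. Math. \textbf{10} (2023), 727--769.

\bibitem{Buk95}
A.~L.~Bukhgeim, \emph{Inversion formulas in inverse problems}, in:
M.~M.~Lavrent'ev and L.~Ya.~Savel'ev, Linear Operators and Ill-Posed Problems,
Plenum, New York, 1995.

\bibitem{FST20}
H.~Fujiwara, K.~Sadiq and A.~Tamasan,
\emph{A Fourier approach to the inverse source problem in an absorbing and
anisotropic scattering medium}, Inverse Problems \textbf{36} (2020);
arXiv:1907.07423.

\bibitem{Gui17}
C.~Guillarmou,
\emph{Invariant distributions and X-ray transform for Anosov flows},
J. Differential Geom. \textbf{105} (2017), 177--208.

\bibitem{GLP}
C.~Guillarmou, T.~Lefeuvre and G.~P.~Paternain,
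\emph{Marked length spectrum rigidity for Anosov surfaces},
Duke Math. J. (2025); arXiv:2303.12007.

\bibitem{GK80}
V.~Guillemin and D.~Kazhdan,
\emph{Some inverse spectral results for negatively curved $2$-manifolds},
Topology \textbf{19} (1980), 301--312.

\bibitem{Han26}
X.~Han,
\emph{Invariant measures with uniform projection on surfaces and billiards},
arXiv:2611.18817.

\bibitem{Hor90}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed.,
Springer, Berlin, 1990.

\bibitem{Lef26}
T.~Lefeuvre,
\emph{On the singular set of the geodesic flow on nonpositively curved
surfaces}, arXiv:2610.16612.

\bibitem{PSU14}
G.~P.~Paternain, M.~Salo and G.~Uhlmann,
\emph{Spectral rigidity and invariant distributions on Anosov surfaces},
J. Differential Geom. \textbf{98} (2014), 147--181.

\bibitem{PSU15}
G.~P.~Paternain, M.~Salo and G.~Uhlmann,
\emph{Invariant distributions, Beurling transforms and tensor tomography in
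higher dimensions}, Math. Ann. \textbf{363} (2015), 305--362.

\bibitem{PSU23}
G.~P.~Paternain, M.~Salo and G.~Uhlmann,
\emph{Geometric Inverse Problems: With Emphasis on Two Dimensions},
Cambridge University Press, 2023.

\bibitem{RRW26}
F.~Rodriguez Hertz, J.~Rodriguez Hertz and W.~Wu,
\emph{Ergodicity of the geodesic flow on nonpositively curved surfaces},
arXiv:2610.27697.

\end{thebibliography}

\end{document}
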